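\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
  {-2.5ex\@plus -1ex \@minus -.2ex}{-1.5ex}{\bfseries\sffamily}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\hen}{hen}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Hen}{Hen}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
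\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{\Large A Short Proof that the Hennings and Chern-Simons\\
Invariants Agree on Integral Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheong, Doser, Gray and Sawin showed that, for any simple Lie algebra
and any root of unity at which both are defined, the Hennings and
Chern-Simons (Witten-Reshetikhin-Turaev) invariants agree on integral
homology three-spheres.  We give a short proof that uses only
finite-dimensional modules of the small quantum group.  Its main step
holds for every finite-dimensional ribbon Hopf algebra: a link having
zero linking numbers with an unknot acts on that unknot through a
linear combination of quantum traces.
\end{abstract}

\section*{Introduction}

Chen, Kuppum and Srinivasan \cite{CKS09} compared two three-manifold
invariants attached to quantum $\mathfrak{sl}_2$ at a root of unity.
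One is the Witten-Reshetikhin-Turaev invariant \cite{RT91}, here called
the Chern-Simons invariant, which is built from representations.  The
other is the Hennings invariant \cite{Hennings96}, which is built from
the integral of the small quantum group.  For $\mathrm{SO}(3)$ they
found that on a rational homology sphere the second is the first
multiplied by the order of the first homology, and Chen, Yu and Zhang
\cite{CYZ12} did the same for $\mathrm{SL}(2)$.  Cheong, Doser, Gray
and Sawin \cite{CDGS17} then showed that on integral homology spheres
the two invariants agree for every simple Lie algebra.  This paper
gives a simpler proof of that theorem, in the same generality.

The difficulty is the following.  An integral homology sphere is
surgery on a link with zero linking numbers.  Once all components but
one are labeled, the remaining component carries a central element $z$
of the small quantum group, and one must show that the two normalized
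surgery functionals agree on $z$.  They need not agree on the whole
center, so something must be known about $z$.  In rank one the center
is known explicitly.  In higher rank the only earlier proof we know is
that of \cite{CDGS17}, which builds on Habiro \cite{Habiro06} and
Habiro and L\^e \cite{HabiroLe16}.  It computes $z$ in a completion of
an integral form of the generic quantum group.  It then uses generators
for tangles with zero linking matrix to show that $z$ is even for a
certain grading, describes the even center by the Harish-Chandra
isomorphism, and specializes to the root of unity.

The argument here needs none of these steps.  One can arrange that the
chosen component is unknotted.  The other components then lie in a
solid torus and are null-homotopic in it.  They can therefore be pulled
into a ball by crossing changes, each of which leaves behind an edge
colored by the adjoint module.  Cutting the solid torus along a
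meridian disc expresses $z$ through a trace, and a trace sees only
composition factors.  So $z$ is a linear combination of the central
elements $z_V$ obtained by encircling a strand with a simple module
$V$.  On each $z_V$ the Hennings functional is evaluated by the
defining property of the integral, and the Chern-Simons functional by
completing a square in a Gauss sum.  The answers agree.

Several ingredients come from earlier work.  The exchange of labels one
component at a time, and the evaluation in Lemma~\ref{lm:hen}, follow
\cite{CDGS17}; both are proved again here.  Trading clasps for edges
colored by the adjoint module is the idea behind Habiro's claspers and
bottom tangles \cite{Habiro00,Habiro06} and the Hopf diagrams of
Brugui\`eres and Virelizier \cite{BV05}.  Cutting along a surface to
obtain a trace was suggested by the Turaev-Viro endomorphism
\cite{Gilmer97}, and the passage to composition factors appears in
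Kerler \cite{Kerler97}.  The Gauss sum manipulation is standard for
Weyl modules (see L\^e \cite{Le03}), and Lemma~\ref{lm:characters}(b)
adapts the Casimir argument for the Weyl-Kac character formula
\cite{Kac90}.  What we believe is new is Proposition~\ref{pr:span},
together with its use in place of the generic quantum group.

Section One recalls the small quantum group and proves two facts about
the characters of its simple modules.  Section Two recalls the
universal invariant and proves Proposition~\ref{pr:span}.  Section
Three evaluates the two functionals and deduces the theorem.

\section{Quantum Groups and their Characters}

\subsection{Small Quantum Group}

This subsection fixes notation and lists standard facts, for which see
\cite{Lusztig90,Lusztig93,CP94,Sawin06}.  All modules are
finite-dimensional over $\CC$.

\subsubsection{Lattices and the root of unity}
Let $\lieg$ be a complex simple Lie algebra with simple roots
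$\alpha_i$, positive roots $\beta_1,\dots,\beta_N$, Weyl group $\Weyl$,
root lattice $\Lambda_r$ and weight lattice $\Lambda$.  Let $\rho$ be
half the sum of the positive roots.  Normalize the inner product so
that $|\beta|^2=2$ for short roots, and put
$\beta^\vee=2\beta/|\beta|^2$.  Write $\mu\le\lambda$ if $\lambda-\mu$
is a sum of positive roots.

Let $L_0$ be the least positive integer with
$L_0\br{\Lambda,\Lambda}\subset\ZZ$.  Fix a positive integer $l$ and a
primitive $lL_0$th root of unity $s\in\CC$, and write $q^t=s^{L_0t}$
for $t\in\frac1{L_0}\ZZ$.  Let $l'_\beta$ be the order of
$q^{|\beta|^2}$, and let $\Lambda'\subset\Lambda_r$ be the lattice
spanned by the vectors $l'_\beta\beta$.  Since
$2\br{\nu,\beta}=|\beta|^2\br{\nu,\beta^\vee}$,
\begin{equation}\label{eq:periodic}
q^{2\br{\nu,x+\eta}}=q^{2\br{\nu,x}},\qquad
q^{|x+\eta|^2}=q^{|x|^2}\qquad(\nu,x\in\Lambda,\ \eta\in\Lambda').
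\end{equation}

The \emph{walls} are the hyperplanes
$\br{x,\beta^\vee}=kl'_\beta$, $k\in\ZZ$.  Reflections in them generate
the affine Weyl group $\Weyl\ltimes\Lambda'$, which permutes the
components of their complement simply transitively.  The \emph{Weyl
alcove} is
\[
\Lambda^l=\{\mu\in\Lambda \mid
0<\br{\mu+\rho,\beta^\vee}<l'_\beta\ \text{ for all }\beta>0\};
\]
see \cite[Lemma 1]{Sawin06} for its description by a single highest
root.  There is a Chern-Simons invariant only when $\Lambda^l$ is
nonempty, and we assume this.  Then $0\in\Lambda^l$ and every
$l'_\beta\ge2$.

For $\chi=\sum m_\nu e^\nu\in\ZZ[\Lambda]$ and $x\in\Lambda$ put
$\chi(x)=\sum m_\nu q^{2\br{\nu,x}}$.  This function of $x$ is
$\Lambda'$-periodic.  The Weyl denominator
\[
\delta=\sum_{w\in\Weyl}\sgn(w)e^{w\rho}
=e^\rho\prod_{\beta>0}(1-e^{-\beta})
\]
satisfies $\delta(wx)=\sgn(w)\delta(x)$, and $\delta(x)=0$ exactly when
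$x$ lies on a wall.

\subsubsection{The ribbon Hopf algebra}
Let $u$ be the small quantum group with Cartan part indexed by the
weight lattice, called $u_{\mathbf s}$ in \cite{CDGS17}.
Multiplication $u^-\otimes u^0\otimes u^+\to u$ is bijective.  Here
$u^0$ is the group algebra of $\Lambda/\Lambda_l$, with
$\Lambda_l=\{\gamma\in\Lambda\mid\br{\gamma,\Lambda}\subset l\ZZ\}$,
and its group elements are written $K_\gamma$.  The subalgebras $u^+$
and $u^-$ have bases
\[
E^a=E_{\beta_1}^{a_1}\cdots E_{\beta_N}^{a_N},\qquad
F^a=F_{\beta_1}^{a_1}\cdots F_{\beta_N}^{a_N},\qquad
0\le a_j<l'_{\beta_j}.
\]
The algebra $u$ is graded by $\Lambda_r$, with $E_\beta$, $K_\gamma$,
$F_\beta$ in degrees $\beta$, $0$, $-\beta$, and
$K_\gamma yK_\gamma^{-1}=q^{\br{\gamma,\deg y}}y$ for homogeneous $y$.
The simple root vectors satisfy
$[E_i,F_i]=(K_{\alpha_i}-K_{\alpha_i}^{-1})/(q_i-q_i^{-1})$, where
$q_i=q^{|\alpha_i|^2/2}$.

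A vector has \emph{weight} $\mu\in\Lambda$ if each $K_\gamma$ acts on
it by $q^{\br{\gamma,\mu}}$; every character of $u^0$ has this form.  A
\emph{highest weight vector} is a nonzero weight vector killed by every
$E^a$ with $a\neq0$.

The Hopf algebra $u$ is ribbon, with pivotal element $g=K_{2\rho}$ and
\[
R=R_0\Big(1\otimes1+\sum_{a\ne0}b_a\,E^a\otimes F^a\Big).
\]
The $b_a$ are scalars whose values will not matter, and $R_0$ acts by
$q^{\br{\mu,\nu}}$ on a tensor product of vectors of weights $\mu$ and
$\nu$.  Put $C=R_{21}R$, and let $r$ be the central element
representing a positive twist.  Then $\Delta(r)=(r\otimes r)C$, and $r$
acts on a highest weight vector of weight $\mu$ by
\[
\theta_\mu=q^{|\mu+\rho|^2-|\rho|^2}.
\]

\subsubsection{Quantum traces}
For a module $V$ put $\qtr_V(y)=\tr_V(gy)$ and
\[
z_V=(1\otimes\qtr_V)(C).
\]
The element $z_V$ is central.  It is the value of a strand encircled
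once, positively, by a loop colored $V$.

\subsection{Characters of Simple Modules}

\subsubsection{Graded modules}
A \emph{graded module} is a module $V=\bigoplus_{\nu\in\Lambda}V[\nu]$,
graded compatibly with $u$, in which $V[\nu]$ has weight $\nu$.  Its
character is $\chi_V=\sum\dim V[\nu]\,e^\nu$, so that
$\qtr_V(1)=\chi_V(\rho)$.

Let $Z(\mu)$ be the graded module freely generated by a highest weight
vector $v$ of weight and degree $\mu$.  It has basis $F^av$.  The
elements of $u^-$ with nonzero constant term are invertible, so every
proper submodule lies in the graded subspace
$Z'=\bigoplus_{\nu\ne\mu}Z(\mu)[\nu]$.  Hence $\{y\mid uy\subset Z'\}$
is the largest proper submodule, and it is graded.  The quotient
$L(\mu)$ is thus both simple and graded.  Every simple module, and
every simple graded module, contains a highest weight vector and so is
some $L(\mu)$.

\begin{lemma}\label{lm:scalar}
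If $V$ is a graded module, then $z_V$ acts on any highest weight vector
$v$ of weight $\mu$ by the scalar $\chi_V(\mu+\rho)$.
\end{lemma}

\begin{proof}
For $y\in V[\nu]$ we have $R(v\otimes y)=q^{\br{\mu,\nu}}v\otimes y$.
Also $R_{21}(v\otimes y)$ is $q^{\br{\mu,\nu}}v\otimes y$ plus terms
whose second factor has degree greater than $\nu$.  These terms do not
contribute to the trace over $V$, and $g$ acts on $y$ by
$q^{2\br{\rho,\nu}}$.
\end{proof}

\begin{lemma}\label{lm:characters}
Let $V=L(\lambda)$, and write $\delta\chi_V=\sum_\nu n_\nu e^\nu$.
\begin{enumerate}
\item[(a)] $\chi_V(wx)=\chi_V(x)$ for all $x\in\Lambda$ and
  $w\in\Weyl$.
\item[(b)] If $n_\nu\ne0$, then $\nu\in\lambda+\rho+\Lambda_r$ and
  $q^{|\nu|^2}=q^{|\lambda+\rho|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ generate $Z(x-\rho)$.  Fix $i$, and choose
$k\equiv\br{x,\alpha_i^\vee}$ modulo $l'_{\alpha_i}$ with
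$0\le k<l'_{\alpha_i}$.  Then $F_i^kv\ne0$.  If $k>0$ then, in terms of
quantum integers at $q_i$,
\[
E_iF_i^kv=[k]_i\,[\br{x,\alpha_i^\vee}-k]_i\,F_i^{k-1}v=0 .
\]
Any $E^a$ that is not a power of $E_i$ kills $F_i^kv$ for reasons of
degree.  So $F_i^kv$ is a highest weight vector.  The central element
$z_V$ acts on all of $Z(x-\rho)$ by one scalar, so
Lemma~\ref{lm:scalar} gives $\chi_V(x)=\chi_V(x-k\alpha_i)$.  Modulo
$\Lambda'$, the point $x-k\alpha_i$ is the $i$th simple reflection of
$x$.

(b) The graded composition factors of $Z(\mu)$ are $L(\mu)$, once, and
modules $L(\mu')$ with $\mu'<\mu$.  Since $r$ acts on $Z(\mu)$ by a
scalar, all of these have $\theta_{\mu'}=\theta_\mu$.  Inverting this
triangular relation writes $\chi_V$ as an integral combination of the
$\chi_{Z(\mu)}$ with $\mu\le\lambda$ and $\theta_\mu=\theta_\lambda$.
The sum may be infinite, but each $e^\nu$ occurs in only finitely many
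terms.  From the basis $F^av$,
\[
\delta\chi_{Z(\mu)}=e^{\mu+\rho}\prod_{\beta>0}(1-e^{-l'_\beta\beta}).
\]
Every exponent $\nu$ on the right lies in $\mu+\rho+\Lambda'$, so
\eqref{eq:periodic} gives
$q^{|\nu|^2}=q^{|\mu+\rho|^2}=q^{|\lambda+\rho|^2}$.
\end{proof}

\section{Invariants of Tangles}

In this section $u$ may be any finite-dimensional ribbon Hopf algebra
over $\CC$.

\subsection{Ribbon Graphs and the Universal Invariant}

\subsubsection{The adjoint module}
Let $A$ be $u$ with the adjoint action
$a\cdot y=\sum a_{(1)}yS(a_{(2)})$.  For every module $V$, the
representation
\[
\pi_V\colon A\to\End V=V\otimes V^*
\]
is an intertwiner.  We write $P$ for the left regular module and $\pi$
for $\pi_P$, which is injective.  An \emph{invariant functional} is an
intertwiner $\psi\colon A\to\CC$, or equivalently a functional with
$\psi(xy)=\psi(yS^2(x))$.  Quantum traces are invariant, and if $\psi$
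is invariant then so is $\psi(r^{\pm1}\,\cdot\,)$.

\subsubsection{Ribbon graphs}
A ribbon graph $G$ with edges colored by modules and coupons labeled by
intertwiners has a value $\RT(G)$, an intertwiner which we read from
top to bottom \cite{RT90}.  This value is an isotopy invariant and
respects composition and tensor product.  In particular it is unchanged
when parallel edges are merged into one edge colored by the tensor
product, or when a piece of $G$ is replaced by a piece with the same
value.

\subsubsection{Bottom tangles}
A \emph{bottom tangle} $T=T_1\cup\dots\cup T_m$ consists of framed
oriented arcs in a cube, the two ends of each lying side by side on the
bottom.  It is \emph{trivial} if the arcs are unlinked caps with
framing zero.  Joining the ends of each arc gives a framed link, and
every framed link arises in this way.  We use two standard properties
of the universal invariant $\Gamma(T)\in A^{\otimes m}$
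\cite{Hennings96,Habiro06}.

First, $\Gamma(T)$ is an invariant tensor, so it can label a coupon,
and when $T_i$ is colored by $V_i$,
\begin{equation}\label{eq:universal}
\RT(T)=(\pi_{V_1}\otimes\dots\otimes\pi_{V_m})\Gamma(T).
\end{equation}
Second, if $J$ is the closure of $T$ and the $\psi_i$ are invariant
functionals, the number
\[
\br{J;\psi_1,\dots,\psi_m}=(\psi_1\otimes\dots\otimes\psi_m)\Gamma(T)
\]
depends only on the link $J$ with its components labeled by the
$\psi_i$.  It does not depend on $T$ or on the order of the components.
Changing the framing of $J_i$ by $\pm1$ has the same effect as
replacing $\psi_i$ by $\psi_i(r^{\pm1}\,\cdot\,)$.

\subsection{Links Around an Unknot}

\begin{lemma}\label{lm:graph}
Let $T$ be a bottom tangle in which $T_1$ is a standard cap of framing
zero, having linking number zero with each other component.  Let
$\psi_2,\dots,\psi_m$ be invariant functionals, and put
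\[
z=(1\otimes\psi_2\otimes\dots\otimes\psi_m)\Gamma(T).
\]
There is a closed ribbon graph $G$ in the complement of $T_1$, with all
edges colored by $A$, such that $\RT(T_1\cup G)=\pi(z)$ when $T_1$ is
colored by $P$.
\end{lemma}

\begin{proof}
Color every component of $T$ by $P$, so that
$\RT(T)=\pi^{\otimes m}\Gamma(T)$.  We modify the picture without
changing this value.

The complement of $T_1$ has infinite cyclic fundamental group, detected
by linking number with $T_1$.  Hence each $T_i$ with $i\ge2$ is
homotopic in this complement, with its ends fixed, to a standard cap.
By general position, $T$ can be made trivial by finitely many ambient
isotopies fixing $T_1$, together with crossing changes and unit framing
changes not involving $T_1$.  Perform these in order, and compensate
for each change as follows.

The tangle before the change is a band sum of the tangle after the
change with a small bottom tangle $B$.  For a crossing change $B$ is a
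clasp, attached by two bands.  For a framing change $B$ is an arc with
one curl, attached by one band.  By \eqref{eq:universal}, $B$ can be
replaced by a coupon $\Gamma(B)$ with a coupon $\pi$ on each leg.  A
band is a pair of oppositely oriented strands, that is, an edge colored
by $P\otimes P^*$.  Its junction with the tangle has value
$1\otimes\ev\colon P\otimes P^*\otimes P\to P$.  Slide $\pi$ along the
band to this junction.  The band becomes an edge colored by $A$, which
ends on the tangle in the coupon $(1\otimes\ev)(\pi\otimes1)$.  This
coupon is the action map $A\otimes P\to P$.  Graphs attached at earlier
stages are carried along by the isotopies and, once made thin, miss the
small balls in which later changes occur.

We arrive at the trivial bottom tangle with an $A$-colored graph
attached to its last $m-1$ caps.  For each of these caps, consider a
thin neighborhood of the half-disc it spans.  This contains the cap,
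some number $k\ge0$ of action coupons on it, and some edges piercing
the half-disc.  Slide the coupons together along the cap, and merge the
piercing edges into one edge, whose color $Q$ is a tensor product of
copies of $A$ and $A^*$.  That edge makes one full twist around a leg
of the cap.  So, writing $C=\sum C'\otimes C''$, the piece has value
\[
Q\otimes A^{\otimes k}\to Q\otimes P\otimes P^*,\qquad
y\otimes x_1\otimes\dots\otimes x_k\mapsto
\sum C'y\otimes\pi(C''x_1\cdots x_k).
\]
Because $\pi$ is an injective intertwiner, this map is an intertwiner
$Q\otimes A^{\otimes k}\to Q\otimes A$ followed by $1\otimes\pi$.
Replace the piece by these two coupons, and separate $Q$ into its edges
again.

What remains is $T_1$ and an $A$-colored graph $G'$ with $m-1$ free
edges, each running to the bottom through a coupon $\pi$.  Canceling
these injective maps gives
$\RT(T_1\cup G')=(\pi\otimes1\otimes\dots\otimes1)\Gamma(T)$.  To
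obtain $G$, end the free edges of $G'$ in the coupons
$\psi_2,\dots,\psi_m$.
\end{proof}

\begin{proposition}\label{pr:span}
Let $J$ be a framed oriented link in which $J_1$ is an unknot of
framing zero, having linking number zero with each other component.
Fix invariant functionals $\psi_2,\dots,\psi_m$.  There are finitely
many scalars $t_j$ and simple modules $V_j$ such that, for every
invariant functional $\psi$,
\[
\br{J;\psi,\psi_2,\dots,\psi_m}=\sum_j t_j\,\psi(z_{V_j}).
\]
Each $V_j$ is a composition factor of a tensor product of copies of $A$
and $A^*$.
\end{proposition}

\begin{proof}
Since $J_1$ is an unknot, $J$ is the closure of a tangle $T$ as in
Lemma~\ref{lm:graph}, and the left side is $\psi(z)$.  Make the graph
$G$ of that lemma transverse to the half-disc spanned by $T_1$, and cut
it there.  The result is a ribbon graph in a ball.  Its value is an
intertwiner $f\colon V\to V$, where $V$ has one tensor factor $A$ or
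$A^*$ for each intersection point.  Thus $G$ may be replaced by a
single loop, colored by $V$ and carrying the coupon $f$, that encircles
$T_1$ once positively.  As $\pi$ is injective,
\[
z=\big(1\otimes\qtr_V(f\,\cdot\,)\big)(C).
\]

Choose a maximal chain of subspaces of $V$ stable under both $u$ and
$f$, with successive quotients $V_j$.  An eigenspace of $f$ in $V_j$ is
stable under both, so $f$ acts on $V_j$ by a scalar $t_j$, and $V_j$ is
a simple $u$-module.  Computing the trace along the chain gives
$\qtr_V(f\,\cdot\,)=\sum t_j\qtr_{V_j}$.  Hence $z=\sum t_jz_{V_j}$.
\end{proof}

\section{Chern-Simons and Hennings Invariants}

From now on $u$ is again the small quantum group, and $\eps=\pm1$.

\subsection{The Two Invariants}

\subsubsection{The Chern-Simons functional}
Fix a lattice $\Lambda_H$ with
$\Lambda_r\subset\Lambda_H\subset\Lambda$, and put
$\Lambda_H^l=\Lambda_H\cap\Lambda^l$.  For $\mu\in\Lambda^l$, the Weyl
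module $V_\mu$ is generated over $u$ by its highest weight vector.
(Its weights $\nu$ have $|\br{\nu,\alpha_i^\vee}|<l'_{\alpha_i}$, so
the divided powers $F_i^{(n)}$ with $n\ge l'_{\alpha_i}$ act on it by
zero.)  By the Weyl character formula its quantum dimension is
$d_\mu=\delta(\mu+\rho)/\delta(\rho)$.  Define
\[
\cs_H=\sum_{\mu\in\Lambda^l_H}d_\mu\qtr_{V_\mu}.
\]
The sum in \cite{CDGS17} also includes weights on the outer wall of the
alcove.  These have $d_\mu=0$ and contribute nothing.

\subsubsection{The Hennings functional}
Let $\hen$ be a nonzero left integral on $u$, so that
\begin{equation}\label{eq:integral}
(1\otimes\hen)\Delta(y)=\hen(y)\,1 .
\end{equation}
It is unique up to scale, and it is an invariant functional because $u$
is unimodular.

\subsubsection{Surgery}
Let $\omega$ be $\cs_H$ or $\hen$, and suppose that $\omega(r)$ and
$\omega(r^{-1})$ are nonzero.  Let $M$ be surgery on a framed link $J$
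whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative
eigenvalues.  Then
\begin{equation}\label{eq:surgery}
\br{J;\omega,\dots,\omega}\;\omega(r)^{-\sigma_+}\,
\omega(r^{-1})^{-\sigma_-}
\end{equation}
depends only on the oriented manifold $M$
\cite{RT91,Sawin06,Hennings96}.  These are the invariants $\CS_H(M)$
and $\Hen(M)$.

\subsection{The Two Functionals on $z_V$}

\begin{lemma}\label{lm:hen}
For every module $V$,
\[
\hen(r^\eps z_V)=\hen(r^\eps)\qtr_V(r^{-\eps}).
\]
\end{lemma}

\begin{proof}
Put $\psi=\hen(r^\eps\,\cdot\,)$.  Applying \eqref{eq:integral} to
$\Delta(r^\eps)=(r^\eps\otimes r^\eps)C^\eps$ gives
\[
(1\otimes\psi)(C^\eps)=\hen(r^\eps)\,r^{-\eps}.
\]
For invariant $\phi$, the number $(\phi\otimes\psi)(C^\eps)$ is the
value of a labeled Hopf link and is symmetric in $\phi$ and $\psi$.
(Algebraically, use $\psi(xy)=\psi(yS^2(x))$ and
$(S^2\otimes S^2)R=R$.)  Hence
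\[
(\psi\otimes\phi)(C^\eps)=\hen(r^\eps)\,\phi(r^{-\eps}).
\]
For $\eps=1$ take $\phi=\qtr_V$.  For $\eps=-1$ take
$\phi=\qtr_{V^*}$.  Reversing the orientation of a loop dualizes its
color, so $(1\otimes\qtr_{V^*})(C^{-1})=z_V$ and
$\qtr_{V^*}(r)=\qtr_V(r)$.
\end{proof}

\begin{lemma}\label{lm:cs}
If $V=L(\lambda)$ with $\lambda\in\Lambda_r$, then
\[
\cs_H(r^\eps z_V)=\cs_H(r^\eps)\qtr_V(r^{-\eps}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:scalar}, $r^\eps z_V$ acts on $V_\mu$ by
$\theta_\mu^\eps\chi_V(\mu+\rho)$.  Therefore
\[
\cs_H(r^\eps z_V)=\delta(\rho)^{-2}q^{-\eps|\rho|^2}\,\Sigma,\qquad
\Sigma=\sum_{x\in\rho+\Lambda^l_H}q^{\eps|x|^2}\delta(x)^2\chi_V(x).
\]
The group $\Weyl$ acts on the finite set
$Y=(\rho+\Lambda_H)/\Lambda'$.  By \eqref{eq:periodic} and
Lemma~\ref{lm:characters}(a), the summand is a $\Weyl$-invariant
function on $Y$, and it vanishes on the walls.  Every point of
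$\rho+\Lambda_H$ off the walls is uniquely $wx+\eta$ with $w\in\Weyl$,
$x\in\rho+\Lambda_H^l$ and $\eta\in\Lambda'$.  So
\[
\Sigma=\frac1{|\Weyl|}\sum_{x\in Y}q^{\eps|x|^2}\delta(x)^2\chi_V(x)
=\sum_{x\in Y}q^{\eps|x|^2+2\br{\rho,x}}\,\delta(x)\chi_V(x).
\]
For the second equality, expand one factor $\delta(x)$ as a sum over
$w\in\Weyl$ and substitute $wx$ for $x$ in the term indexed by $w$.

Write $\delta\chi_V=\sum n_\nu e^\nu$.  If $n_\nu\ne0$ then
$\nu+\rho\in\Lambda_r$ by Lemma~\ref{lm:characters}(b), so translation
by $\eps(\nu+\rho)$ permutes $Y$.  Put
$G_\eps=\sum_{x\in Y}q^{\eps|x|^2}$.  Completing the square, and then
using Lemma~\ref{lm:characters}(b) again,
\begin{align*}
\Sigma&=\sum_\nu n_\nu\sum_{x\in Y}q^{\eps|x|^2+2\br{\nu+\rho,x}}
=G_\eps\sum_\nu n_\nu\,q^{-\eps|\nu+\rho|^2}\\
&=G_\eps\,q^{-\eps|\lambda+\rho|^2-\eps|\rho|^2}\,
\delta(-\eps\rho)\,\chi_V(-\eps\rho).
\end{align*}
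Since $-\rho\in\Weyl\rho$, we have $\chi_V(-\eps\rho)=\chi_V(\rho)$.
Thus
\[
\cs_H(r^\eps z_V)=\kappa_\eps\,\theta_\lambda^{-\eps}\chi_V(\rho)
=\kappa_\eps\qtr_V(r^{-\eps}),
\]
where $\kappa_\eps$ does not depend on $\lambda$.  For $\lambda=0$ the
module $V$ is trivial and $z_V=1$, so $\kappa_\eps=\cs_H(r^\eps)$.
\end{proof}

\subsection{Equality on Homology Spheres}

\begin{lemma}\label{lm:surgery}
Every integral homology three-sphere is surgery on a link whose
components are unknotted, have framings $\pm1$, and have pairwise
linking numbers zero.
\end{lemma}

\begin{proof}
It is classical that there is a surgery link with framings $\pm1$ and
linking numbers zero; see \cite{Habiro06b}.  Choose self-crossings
whose change unknots every component.  Near each, take a small disc
that the two strands cross in opposite directions.  A full twist of
suitable sign along this disc changes the crossing.  Making the twist
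and adding the boundary of the disc with the corresponding framing
$\pm1$ is a blow-up, and does not change the manifold.  The new circles
are unknotted and have linking number zero with every component, so the
old framings and linking numbers are unchanged.
\end{proof}

\begin{theorem}\label{th:main}
Let $\lieg$ be any complex simple Lie algebra.  Let $l$ and $\Lambda_H$
be such that both invariants are defined, that is, such that
$\cs_H(r^{\pm1})$ and $\hen(r^{\pm1})$ are nonzero.  Then
\[
\Hen(M)=\CS_H(M)
\]
for every integral homology three-sphere $M$.
\end{theorem}

\begin{proof}
Present $M$ as in Lemma~\ref{lm:surgery}, with framings
$\eps_1,\dots,\eps_m$, and let $J$ be the same link with all framings
zero.  Define invariant functionals
\[
h_i=\frac{\hen(r^{\eps_i}\,\cdot\,)}{\hen(r^{\eps_i})},\qquad
c_i=\frac{\cs_H(r^{\eps_i}\,\cdot\,)}{\cs_H(r^{\eps_i})}.
\]
By \eqref{eq:surgery}, $\Hen(M)=\br{J;h_1,\dots,h_m}$ and
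$\CS_H(M)=\br{J;c_1,\dots,c_m}$.  It therefore suffices to show, for
each $k$, that
\[
\br{J;h_1,\dots,h_{k-1},\psi,c_{k+1},\dots,c_m}
\]
takes the same value at $\psi=h_k$ and at $\psi=c_k$.

By Proposition~\ref{pr:span}, applied to the $k$th component, this
number is $\sum t_j\psi(z_{V_j})$.  The module $A$ is spanned by
vectors with weights in $\Lambda_r$.  The same is then true of $A^*$,
of their tensor products, and of each $V_j$.  So
$V_j\cong L(\lambda_j)$ for some $\lambda_j\in\Lambda_r$, and
Lemmas~\ref{lm:hen} and~\ref{lm:cs} give
\[
h_k(z_{V_j})=\qtr_{V_j}(r^{-\eps_k})=c_k(z_{V_j}).\qedhere
\]
\end{proof}

\begin{remark}
The abstract of \cite{CDGS17} assumes that both invariants are defined,
while its text treats $\hen(r^{\pm1})\ne0$ as automatic.  This
condition can fail, and then \eqref{eq:surgery} has no meaning.  Take
$\lieg=\mathfrak{sl}_2$ and $l\ge3$ odd.  The module $V=L(l\rho)$ is
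one-dimensional, with $z_V=1$ and $\qtr_V(r^{-1})=-1$, so
Lemma~\ref{lm:hen} forces $\hen(r)=0$.

In this example one uses instead the usual small quantum group, whose
Cartan part is indexed by $\Lambda_r$.  The proof above covers it too.
More generally, $\Lambda$ may be replaced in the definition of $u$ by
any lattice $X$ with $\Lambda_H\subset X\subset\Lambda$.  Weights of
modules are then taken in $X$, and in Lemma~\ref{lm:characters}(a) the
point $x$ lies in $\rho+X$.  Nothing else changes.
\end{remark}

\end{document}
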